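\documentclass[11pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{defi}[theo]{Definition}
\numberwithin{equation}{section}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\BiGal}{\mathrm{BiGal}}
\newcommand{\Aut}{\mathrm{Aut}}
\newenvironment{pf}[1][Proof]{\noindent\textbf{#1}. }{$\square$\par\medskip}

\title{\textbf{\textsc{a short classification of galois and bigalois objects
over monomial hopf algebras}}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of Bichon's description of the Galois objects and
the biGalois group of a non semisimple monomial Hopf algebra. Each Galois
object has a canonical generator, the fixed point of a homothety of an
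affine line, and both classifications are read off from it. The argument
treats the six types of group data together and is valid over any field.
\end{abstract}

\section*{Introduction}

This paper is concerned with the Hopf-Galois theory of the non semisimple
monomial Hopf algebras $A(\mathbb G)$ of Chen, Huang, Ye and Zhang
\cite{CHYZ}, which are generated by a finite group $G$ and one
skew-primitive element. Bichon \cite[Theorems 2.1 and 3.2]{Bi} expressed the
set $\Gal(A(\mathbb G))$ and the group $\BiGal(A(\mathbb G))$ in terms of
modified second cohomology groups of $G$. We prove both theorems in full,
using little more than the definitions and the $q$-binomial formula.

For the Taft algebras, the cleft extensions were found by Masuoka \cite{Ma1},
whose proofs were simplified by Doi and Takeuchi \cite{DT}, and the biGalois
groups by Schauenburg \cite{Sc2}. Ng and Wang \cite{NW} recently recovered the
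Taft case by means of twists. Related work includes that of Masuoka \cite{Ma2}
and Mombelli \cite{Mo} in higher rank over abelian groups, and that of
Da Rocha, Guccione and Guccione \cite{DGG} on cleft extensions for braided
versions of $A(\mathbb G)$. The only proof of the two theorems in full
generality that we know of is the original one. It uses cleftness to put a
Galois object into a family depending on an extra function $\psi:G\to k$,
derives three equations for $\psi$, and eliminates $\psi$ with a product
identity for 2-cocycles. The biGalois groups are then obtained type by type,
from Schauenburg's reconstruction theorem and the automorphism group of
$A(\mathbb G)$. Two of the six types are reached by passing to another Hopf
algebra.

Two observations make these steps unnecessary. First, the lifts of the
skew-primitive element to a Galois object form an affine line on which $G$
acts, and a central element acts with exactly one fixed point. This point is
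therefore fixed by $G$, so that $\psi$ never appears, and its uniqueness also
settles the isomorphism problem. Second, the bicomodule axiom determines a left
coaction on this point up to a scalar, so that biGalois objects can be listed
directly. We need neither cleftness nor the diamond lemma, and the types serve
only to read off the answers.

Several ingredients are borrowed. The model algebras (for $\mu=0$), their
coactions and the generators of their cotensor products are those of \cite{Bi},
and our fixed point is the element reached by computation in
\cite[Lemma 2.8]{Bi}. Choosing generators to be eigenvectors for conjugation
is a familiar device for pointed Hopf algebras \cite{AS,KR}. It is applied to
comodule algebras in \cite[\S 3.3]{Mo}, for an abelian group and an
algebraically closed field of characteristic zero. The skew polynomial and
triangularity arguments are standard.

\medskip

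Section 1 fixes the notation. Galois objects are classified in Section 2 and
biGalois objects in Section 3, and Section 4 gives an example.

\medskip

The base field $k$ is arbitrary, whereas in \cite{Bi} it contains primitive
roots of unity of all orders. Its multiplicative group is written $\dot k$.

\section{Preliminaries}

\subsection{Galois and biGalois objects}

Let $A$ be a Hopf algebra. We write $\alpha$ for right coactions and $\beta$
for left ones. A \textbf{Galois object} is a right $A$-comodule algebra
$Z\neq0$ for which
$$\kappa_r:Z\otimes Z\longrightarrow Z\otimes A,\qquad
z\otimes w\longmapsto (z\otimes1)\alpha(w),$$
is bijective. A \textbf{biGalois object} is an $A$-$A$-bicomodule algebra
$Z\neq0$ for which both $\kappa_r$ and
$$\kappa_l:Z\otimes Z\longrightarrow A\otimes Z,\qquad
z\otimes w\longmapsto \beta(z)(1\otimes w),$$
are bijective. Their classes up to colinear, respectively bicolinear, algebra
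isomorphism form the sets $\Gal(A)$ and $\BiGal(A)$. For biGalois objects $Z$
and $Z'$, the subalgebra
$$Z\square_AZ'=\mathrm{Ker}(\alpha\otimes\id-\id\otimes\beta')\subset Z\otimes Z',$$
with the coactions $\beta\otimes\id$ and $\id\otimes\alpha'$, is again
biGalois, and this product makes $\BiGal(A)$ a group \cite{Sc1}. This
definition of the group is all that we take from Hopf-Galois theory.

\subsection{The Hopf algebras $A(\mathbb G)$}

We fix a \textbf{group datum} $\mathbb G=(G,g,\chi,\mu)$. Here $G$ is a finite
group, $g\in G$ is central, $\chi:G\to\dot k$ is a character such that
$q=\chi(g)$ has order $d>1$, and $\mu\in k$ is zero unless $g^d\neq1$ and
$\chi^d=1$. In particular $\mu\chi(h)^d=\mu$ for all $h\in G$. The Hopf algebra
$A=A(\mathbb G)$ is generated by the Hopf algebra $k[G]$ and an element $x$,
with
$$xh=\chi(h)hx\quad(h\in G),\qquad x^d=\mu(1-g^d),\qquad
\Delta(x)=1\otimes x+x\otimes g.$$
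It has the basis $hx^i$, $h\in G$, $0\le i<d$ (see \cite{CHYZ}, or the first
paragraph of the proof of Proposition \ref{exist}, with $\sigma=1$ and
$a=-\mu$). By degree we mean the degree in $x$ with respect to this basis.

The $q$-binomial formula \cite[IV.2]{Ka} says that
$(v+w)^i=\sum_j\binom ij_qv^jw^{i-j}$ if $wv=qvw$. As $q$ has order $d$, we
have $\binom i1_q\neq0$ and $\binom di_q=0$ for $0<i<d$. Thus, in any tensor
product of two algebras,
\begin{equation}\label{power}
XT=qTX\quad\Longrightarrow\quad
(1\otimes X+Y\otimes T)^d=1\otimes X^d+Y^d\otimes T^d .
\end{equation}
The following facts are well known, and will be needed only in Section 3.

\begin{lemm}\label{prim}
i) Every grouplike element of $A$ lies in $G$.

\noindent
ii) Let $s\in G$ be central, and let $0\neq y\in A$ satisfy
$\Delta(y)=1\otimes y+y\otimes s$ and $ys=qsy$. Then $s=g$ and $y\in kx$.
\end{lemm}

\begin{pf}
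We have $\Delta(hx^i)=\sum_j\binom ij_q\,hx^j\otimes hg^jx^{i-j}$.

i) If $y$ has degree $i$, then $y\otimes y$ has total degree $2i$, while
$\Delta(y)$ has total degree at most $i$. So a grouplike element lies in
$k[G]$, and hence in $G$.

ii) Write $y=\sum c_{h,i}hx^i$. Since $s$ is central and $q\neq1$, the relation
$ys=qsy$ gives $c_{h,0}=0$. For $i\geq2$, the coefficient of
$hx\otimes hgx^{i-1}$ in $\Delta(y)$ gives $\binom i1_qc_{h,i}=0$. We are left
with $\sum_hc_{h,1}(h\otimes hx+hx\otimes hg)=1\otimes y+y\otimes s$, whence
$y=c_{1,1}x$ and $s=g$.
\end{pf}

\subsection{Cohomology groups and types}

Cocycles $\sigma\in Z^2(G,\dot k)$ and cochains $\nu:G\to\dot k$ are always
normalized, and $\partial\nu(h,h')=\nu(h)\nu(h')\nu(hh')^{-1}$. For central
elements $s,t\in G$, the modified cohomology group of \cite{Bi} is
$H^2_{s,t}(G,\dot k)=Z^2_s/B^2_t$, where
$$Z^2_s=\{\sigma\in Z^2(G,\dot k)\mid\sigma(s,h)=\sigma(h,s),\ \forall h\in G\},
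\qquad B^2_t=\{\partial\nu\mid\nu(t)=1\}.$$
The set
$$S=\{\sigma\in Z^2(G,\dot k)\mid
\sigma(g^d,h)=\chi(h)^d\sigma(h,g^d),\ \forall h\in G\}$$
is either empty or a coset of $Z^2_{g^d}$. The six \textbf{types} of \cite{Bi}
are given by the following table. Its last row is a condition in types IV and V,
and follows from the other rows in the remaining types.
$$\begin{array}{l|cccccc}
 &\text{I}&\text{II}&\text{III}&\text{IV}&\text{V}&\text{VI}\\ \hline
g^d=1&\text{yes}&\text{yes}&\text{no}&\text{no}&\text{no}&\text{no}\\
\chi^d=1&\text{yes}&\text{no}&\text{yes}&\text{no}&\text{no}&\text{yes}\\
\mu=0&\text{yes}&\text{yes}&\text{yes}&\text{yes}&\text{yes}&\text{no}\\
S\neq\emptyset&\text{yes}&\text{no}&\text{yes}&\text{no}&\text{yes}&\text{yes}
\end{array}$$

\section{Classification of Galois objects}

Our aim in this section is the first of Bichon's theorems.

\begin{theo}\label{gal}
For a group datum $\mathbb G$ there are the following bijections.

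\noindent
$\bullet$ Type I: $\Gal(A(\mathbb G))\cong H^2(G,\dot k)\times k$.

\noindent
$\bullet$ Types II and IV: $\Gal(A(\mathbb G))\cong H^2(G,\dot k)$.

\noindent
$\bullet$ Types III, V and VI:
$\Gal(A(\mathbb G))\cong H^2(G,\dot k)\amalg H^2_{g^d,g^d}(G,\dot k)$.
\end{theo}

\begin{defi}
A pair $(\sigma,a)\in Z^2(G,\dot k)\times k$ is \textbf{admissible} if $a=0$
or $\sigma\in S$. For such a pair, $A_{\sigma,a}$ is the algebra with
generators $X$ and $T_h$ $(h\in G)$, where $T_1=1$, and relations
\begin{equation}\label{rel}
T_hT_{h'}=\sigma(h,h')T_{hh'},\qquad XT_h=\chi(h)T_hX,\qquad X^d=\mu+aT_{g^d}.
\end{equation}
A \textbf{frame} of a right $A$-comodule algebra consists of an element $X$ and
invertible elements $T_h$ $(h\in G)$ such that $T_1=1$, $XT_g=qT_gX$ and
\begin{equation}\label{right}
\alpha(X)=1\otimes x+X\otimes g,\qquad\alpha(T_h)=T_h\otimes h.
\end{equation}
\end{defi}

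We shall use the next criterion in both directions.

\begin{lemm}\label{triang}
A right $A$-comodule algebra $Z\neq0$ with a frame $(X,T_h)$ is a Galois object
if and only if the $T_hX^i$, $h\in G$, $0\le i<d$, form a basis of $Z$.
\end{lemm}

\begin{pf}
Let $\Phi:A\to Z$ be the linear map $hx^i\mapsto T_hX^i$. The endomorphism
$\kappa_r\circ(\id\otimes\Phi)$ of the free left $Z$-module $Z\otimes A$ sends
$1\otimes hx^i$ to
$$(T_h\otimes h)(1\otimes x+X\otimes g)^i
=T_h\otimes hx^i+\text{terms of lower degree}.$$
It is triangular with invertible diagonal entries, hence bijective. So
$\kappa_r$ is bijective if and only if $\Phi$ is.
\end{pf}

\begin{prop}\label{exist}
If $(\sigma,a)$ is admissible, formulas \eqref{right} make $A_{\sigma,a}$ a
Galois object, and its generators form a frame.
\end{prop}

\begin{pf}
Let $R=\bigoplus_hkT_h$ be the twisted group algebra of $\sigma$. The first two
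relations in \eqref{rel} define the skew polynomial ring $P=R[X;\theta]$, where
$\theta(T_h)=\chi(h)T_h$. The element $N=X^d-\mu-aT_{g^d}$ commutes with $X$
because $\chi(g^d)=1$. It satisfies $NT_h=\chi(h)^dT_hN$ because the pair is
admissible and $\mu\chi(h)^d=\mu$. So $PN$ is a two-sided ideal, and division by
the monic polynomial $N$ shows that $A_{\sigma,a}=P/PN$ has the basis $T_hX^i$,
$h\in G$, $0\le i<d$.

The elements prescribed by \eqref{right} satisfy the first two relations, since
$g$ is central and $xh=\chi(h)hx$. They satisfy the third by \eqref{power}:
$$(1\otimes x+X\otimes g)^d=1\otimes\mu(1-g^d)+(\mu+aT_{g^d})\otimes g^d
=\mu+aT_{g^d}\otimes g^d .$$
Hence $\alpha$ is an algebra morphism. The coaction axioms are immediate on the
generators, and Lemma \ref{triang} applies.
\end{pf}

We come to the main step. For a Galois object $Z$ and $h\in G$, put
$Z_h=\{z\in Z\mid\alpha(z)=z\otimes h\}$.

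\begin{prop}\label{frame}
Let $Z$ be a Galois object.

\noindent
i) $Z$ has a frame $(X,T_h)$, and $Z_h=kT_h$. The frames of $Z$ are exactly the
families $(X,\nu(h)T_h)$, where $\nu:G\to\dot k$ and $\nu(1)=1$.

\noindent
ii) Each frame satisfies \eqref{rel} for a unique pair $(\sigma,a)$. This pair
is admissible, and the frame defines an isomorphism $A_{\sigma,a}\cong Z$.
\end{prop}

\begin{pf}
i) For $y\in A$ put $\xi_y=\kappa_r^{-1}(1\otimes y)$. As $\kappa_r$ intertwines
the coactions $\id\otimes\alpha$ and $\id\otimes\Delta$, we have
$$(\id\otimes\alpha)(\xi_h)=\xi_h\otimes h,\qquad
(\id\otimes\alpha)(\xi_x)=1\otimes1\otimes x+\xi_x\otimes g .$$
The first equation says that $\xi_h\in Z\otimes Z_h$, so $Z_h\neq0$. The second
shows that
$$L=\{Y\in Z\mid\alpha(Y)=1\otimes x+Y\otimes g\}$$
is non-empty: it contains $(\varphi\otimes\id)(\xi_x)$ for any linear form
$\varphi$ on $Z$ with $\varphi(1)=1$.

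If $z\in Z_1$ then $\kappa_r(1\otimes z)=\kappa_r(z\otimes1)$, so $Z_1=k$.
Choose non-zero elements $T_h\in Z_h$, with $T_1=1$. Since
$\kappa_r(z\otimes T_h)=zT_h\otimes h$, right multiplication by $T_h$ is
injective. Hence $T_h^{|G|}$ is a non-zero element of $Z_1=k$, and $T_h$ is
invertible. Now $Z_hT_h^{-1}\subset Z_1$ gives $Z_h=kT_h$. In particular
$T_hT_{h'}=\sigma(h,h')T_{hh'}$ with $\sigma(h,h')\in\dot k$, and $\sigma$ is a
cocycle by associativity.

It follows that $L$ is an affine line with direction $Z_g=kT_g$. The group $G$
acts on it by
$$h\cdot Y=\chi(h)\,T_hYT_h^{-1};$$
indeed $h\cdot Y\in L$ because $\chi(h)hxh^{-1}=x$ and $hgh^{-1}=g$. We have
$g\cdot(Y+\lambda T_g)=g\cdot Y+q\lambda T_g$ for $\lambda\in k$. So $g$ acts as
a homothety of ratio $q\neq1$, and has exactly one fixed point $X$. The equation
$g\cdot X=X$ means $XT_g=qT_gX$, which proves i).

ii) As $g$ is central, each $h\cdot X$ is also fixed by $g$, and so equals $X$.
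This is the relation $XT_h=\chi(h)T_hX$. By \eqref{power} we have
$\alpha(X^d)=1\otimes\mu(1-g^d)+X^d\otimes g^d$, that is, $X^d-\mu\in Z_{g^d}$.
So $X^d-\mu=aT_{g^d}$ for a unique $a\in k$. The identity
$(X^d-\mu)T_h=\chi(h)^dT_h(X^d-\mu)$ then says that $(\sigma,a)$ is admissible.
We obtain a colinear algebra morphism $A_{\sigma,a}\to Z$, which maps a basis to
a basis by Lemma \ref{triang}.
\end{pf}

\begin{pf}[Proof of Theorem \ref{gal}]
Isomorphisms carry frames to frames. By Propositions \ref{exist} and
\ref{frame}, $\Gal(A)$ is therefore the set of admissible pairs modulo the
effect of a change of frame, which is
$$(\sigma,a)\longmapsto\bigl((\partial\nu)\sigma,\ \nu(g^d)^{-1}a\bigr).$$
In type I all pairs are admissible and $\nu(g^d)=1$, so we get
$H^2(G,\dot k)\times k$. In every type the pairs with $a=0$ contribute
$H^2(G,\dot k)$, and in types II and IV there are no others. In types III, V
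and VI we have $g^d\neq1$, so a non-zero $a$ can be made equal to $1$, after
which only the $\nu$ with $\nu(g^d)=1$ are allowed. The remaining classes thus
form the set $S/B^2_{g^d}$. As $S$ is a coset of $Z^2_{g^d}$, this set is in
bijection with $H^2_{g^d,g^d}(G,\dot k)$.
\end{pf}

\section{The biGalois group}

Some notation from \cite{Bi} is needed to state the second theorem. Let
$\Aut_g(G)$ be the group of automorphisms of $G$ fixing $g$. For a cocycle
$\sigma$ and $v\in\Aut_g(G)$, put
$$\sigma^v=\sigma\circ(v\times v),\qquad
\epsilon(\sigma)=\sigma(g,g)\sigma(g,g^2)\cdots\sigma(g,g^{n-1}),$$
where $n$ is the order of $g$. Since $\epsilon(\partial\nu)=\nu(g)^n$ and
$\epsilon(\sigma^v)=\epsilon(\sigma)$, the formula
\begin{equation}\label{law}
(u,\overline\sigma,b)\,(v,\overline\tau,c)
=\bigl(uv,\ \overline{\sigma^v\tau},\ b\,\epsilon(\tau)+c\bigr)
\end{equation}
defines a group $(\Aut_g(G)\ltimes H^2_{1,g}(G,\dot k))\ltimes k$. Let
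$\Gamma(\mathbb G)$ be the set of those
$(u,\overline\sigma)\in\Aut_g(G)\ltimes H^2_{1,g}(G,\dot k)$ for which
\begin{equation}\label{gamma}
\chi(u(h))\,\sigma(g,h)=\chi(h)\,\sigma(h,g),\qquad\forall h\in G.
\end{equation}
This condition depends only on the class of $\sigma$, because $g$ is central.
That $\Gamma(\mathbb G)$ is a subgroup will come out of the proof.

\begin{theo}\label{bigal}
For a group datum $\mathbb G$ there are the following group isomorphisms.

\noindent
$\bullet$ Type I: $\BiGal(A(\mathbb G))\cong\Gamma(\mathbb G)\ltimes k$.

\noindent
$\bullet$ Types II to VI: $\BiGal(A(\mathbb G))\cong\Gamma(\mathbb G)$.
\end{theo}

We put $K=k$ in type I and $K=\{0\}$ otherwise. Our first task is to find the
shape of a left coaction. It turns out to single out one generator of the line
$Z_g$, and this accounts for the group $H^2_{1,g}(G,\dot k)$.

\begin{prop}\label{biframe}
A biGalois object $Z$ has a frame such that, for some $u\in\Aut_g(G)$,
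\begin{equation}\label{left}
\beta(X)=1\otimes X+x\otimes T_g,\qquad\beta(T_h)=u(h)\otimes T_h.
\end{equation}
We call it a \textbf{biframe}. The automorphism $u$ is unique, and the biframes
of $Z$ are exactly the families $(X,\nu(h)T_h)$ with $\nu(1)=\nu(g)=1$.
\end{prop}

\begin{pf}
Take any frame. Since $(\id\otimes\alpha)\beta=(\beta\otimes\id)\alpha$,
formulas \eqref{right} give $\beta(T_h)\in A\otimes Z_h$ and
$\beta(X)-1\otimes X\in A\otimes Z_g$. Thus
$$\beta(T_h)=u(h)\otimes T_h,\qquad\beta(X)=1\otimes X+y\otimes T_g$$
for some $u(h),y\in A$. The coaction axioms say that $u(h)$ is grouplike and
that $\Delta(y)=1\otimes y+y\otimes u(g)$. By Lemma \ref{prim}.i and the
multiplicativity of $\beta$, the map $u$ is an endomorphism of $G$.

If $\beta(z)=1\otimes z$, then $\kappa_l(z\otimes1)=\kappa_l(1\otimes z)$ and
$z$ is a scalar. Neither $X$ nor any $T_h$ with $h\neq1$ is a scalar. So
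$y\neq0$ and $u$ is injective. Hence $u$ is an automorphism, and $u(g)$ is
central. Applying $\beta$ to $XT_g=qT_gX$ gives $y\,u(g)=q\,u(g)y$. By
Lemma \ref{prim}.ii, $u(g)=g$ and $y=\lambda x$ with $\lambda\in\dot k$.
A frame $(X,\nu(h)T_h)$ therefore satisfies \eqref{left} exactly when
$\nu(g)=\lambda$, and $u$ does not depend on $\nu$.
\end{pf}

\begin{prop}\label{which}
i) Let $Z$ be a Galois object with a frame $(X,T_h)$ and associated pair
$(\sigma,a)$, and let $u\in\Aut_g(G)$. Put
\begin{equation}\label{b}
b=X^d-\mu(1-T_g^d)=aT_{g^d}+\mu T_g^d\ \in Z.
\end{equation}
Formulas \eqref{left} define an algebra morphism $\beta:Z\to A\otimes Z$ if and
only if $(u,\overline\sigma)\in\Gamma(\mathbb G)$ and $b\in K$. In that case
$\beta$ makes $Z$ a biGalois object.

\noindent
ii) Every $(u,\overline\sigma,b)\in\Gamma(\mathbb G)\times K$ arises in this way.
\end{prop}

\begin{pf}
i) We test the relations \eqref{rel} on the elements prescribed by \eqref{left}.
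The first one holds. For the other two we find, using \eqref{power},
\begin{align*}
\beta(X)\beta(T_h)-\chi(h)\beta(T_h)\beta(X)
&=\bigl(\chi(u(h))\sigma(g,h)-\chi(h)\sigma(h,g)\bigr)\,u(h)x\otimes T_{gh},\\
\beta(X)^d-\mu-a\beta(T_{g^d})&=(1-g^d)\otimes b .
\end{align*}
The first expression vanishes for all $h$ exactly when \eqref{gamma} holds. The
second vanishes exactly when $b\in K$. Indeed, if $g^d\neq1$, both conditions
mean $b=0$. If $g^d=1$, both are automatic, since then $b=a$, and $a=0$ in type II.

Suppose that $\beta$ is defined. The left coaction and bicomodule axioms are
immediate on the generators, as $u(g)=g$. The map $\kappa_l$ is right
$Z$-linear and
$$\kappa_l(T_hX^i\otimes1)=u(h)x^i\otimes T_hT_g^i+\text{terms of lower degree}.$$
In the $Z$-bases $T_hX^i\otimes1$ and $u(h)x^i\otimes1$ it is thus triangular
with invertible diagonal entries, hence bijective.

ii) In the twisted group algebra of $\sigma$, define $a\in k$ by
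$aT_{g^d}=b-\mu T_g^d$. This makes sense because $b=0$ unless $g^d=1$. It
suffices to show that $(\sigma,a)$ is admissible, for then $Z=A_{\sigma,a}$
will do. If $a\neq0$, then $b\neq0$ or $\mu\neq0$, and so $\chi^d=1$. By
\eqref{gamma} we have $T_gT_h=\chi(hu(h)^{-1})T_hT_g$. Hence $T_g^d$, which is a
non-zero multiple of $T_{g^d}$, commutes with every $T_h$, and $\sigma\in S$.
\end{pf}

\begin{pf}[Proof of Theorem \ref{bigal}]
To a biGalois object $Z$ we attach the triple $\Theta(Z)=(u,\overline\sigma,b)$
of any of its biframes. A change of biframe leaves $u$, $X$ and $T_g$, and hence
$b$, unchanged, and multiplies $\sigma$ by an arbitrary element of $B^2_g$. So
$\Theta$ is well defined on $\BiGal(A)$. Its image is
$\Gamma(\mathbb G)\times K$ by Proposition \ref{which}. Two objects with the
same triple have biframes with the same $\sigma$, and by \eqref{b} with the same
$a$. Both are then isomorphic to $A_{\sigma,a}$ with the left coaction
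\eqref{left}, so $\Theta$ is injective.

It remains to see that $\Theta$ is multiplicative. Let $Z$ and $Z'$ have
biframes $(X,T_h)$ and $(Y,U_h)$, with data $(u,\sigma,b)$ and $(v,\tau,c)$. By
\eqref{right} and \eqref{left}, the elements
$$W=1\otimes Y+X\otimes U_g,\qquad V_h=T_{v(h)}\otimes U_h$$
belong to $Z\square_AZ'$. The right coaction sends them to
$1\otimes x+W\otimes g$ and $V_h\otimes h$, and the left coaction to
$1\otimes W+x\otimes V_g$ and $uv(h)\otimes V_h$. Moreover $WV_g=qV_gW$ and
$V_hV_{h'}=(\sigma^v\tau)(h,h')V_{hh'}$. So $(W,V_h)$ is a biframe, with
automorphism $uv$ and cocycle $\sigma^v\tau$. Finally, by \eqref{power} and
\eqref{b},
$$W^d=1\otimes Y^d+X^d\otimes U_g^d=\mu(1-V_g^d)+b\,(1\otimes U_g^d)+c .$$
If $b\neq0$, then $d=n$ and $U_g^d=\epsilon(\tau)$. In all cases, therefore,
$\Theta(Z\square_AZ')$ is the product \eqref{law}. Thus $\Theta$ is an injective
group morphism with image $\Gamma(\mathbb G)\ltimes K$.
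\end{pf}

\section{An example}

Suppose that $g$ generates $G$. Then $\Aut_g(G)$ is trivial, and in a biframe we
may take $T_{g^i}=T^i$ for $0\le i<n$, where $T=T_g$. The class
$\overline\sigma$ amounts to the scalar $t=T^n$, and \eqref{gamma} always holds.
The biGalois objects are thus, without repetition, the algebras
$$k\langle T,X\mid T^n=t,\ XT=qTX,\ X^d=\mu(1-T^d)+b\rangle,
\qquad(t,b)\in\dot k\times K,$$
and they multiply by the rule $(t,b)(t',b')=(tt',bt'+b')$. For $n=d$ this is
Schauenburg's group $\dot k\ltimes k$ for the Taft algebra \cite{Sc2}. For $n>d$
and any $\mu$ it is the group $\dot k$ found in \cite[\S4.1]{Bi}.

\end{document}
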